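\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Cp{\overline{\mathbb{C}}_+}
\def\e{\varepsilon}
\def\E{\mathcal{E}}
\def\sJ{\mathsf{J}}
\def\sH{\mathsf{H}}
\def\sj{\mathsf{j}}
\def\sh{\mathsf{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The singularity of the Percus--Yevick equation]{The high density singularity of the Percus--Yevick equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n$, how the solution of the Percus--Yevick equation for hard spheres blows up when the packing fraction $\eta$ tends to $1$. The compressibility pressure diverges like $(1-\eta)^{-n}$, the virial pressure like $(1-\eta)^{-(n+1)/2}$, and we compute both amplitudes. This covers hard disks and all other even dimensions, where no solution in closed form is known.

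We also find the limiting shape of the pair distribution function near contact, and we treat mixtures of hard disks. It follows that the Percus--Yevick pair distribution function takes negative values at high density whenever $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $n\geq1$ and $\rho>0$. The Percus--Yevick equation \cite{PY} for a fluid of hard spheres of diameter $1$ and density $\rho$ is the problem
\begin{equation}\label{PY}
\left\{\begin{array}{rcll}
h&=&c+\rho\,c*h&\textrm{in }\R^n\\
h&=&-1&\textrm{in }B_1\\
c&=&0&\textrm{in }\R^n\setminus B_1
\end{array}\right.
\end{equation}
for two real radial functions $h,c\in L^2(\R^n)$. The pair distribution function is $g=1+h$, and the packing fraction is $\eta=2^{-n}\omega_n\rho$, where $\omega_n=|B_1|$. Since $c*h$ is continuous, $g$ extends continuously from $\{|x|>1\}$ to $\partial B_1$. We write $g(1)$ for this contact value.

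There is exactly one solution for each $\eta\in(0,1)$; as a preliminary step, we include a proof in Section \ref{sec2}. The solution gives two equations of state. In units where the temperature is $1$, they are
\[Z_c=\frac{P_c}{\rho},\quad\textrm{with}\quad \frac{dP_c}{d\rho}=1-\rho\int_{\R^n}c\,dx,\quad P_c(0)=0,\]
and
\[Z_v=1+2^{n-1}\eta\,g(1).\]
The first is called the compressibility equation of state, and the second the virial one.

For $n=3$, Wertheim \cite{W} and Thiele \cite{T} solved \eqref{PY} explicitly and found
\[Z_c=\frac{1+\eta+\eta^2}{(1-\eta)^3},\qquad Z_v=\frac{1+2\eta+3\eta^2}{(1-\eta)^2}.\]
In each odd dimension the problem reduces to algebraic equations, whose complexity grows with $n$ \cite{FI,L1,RoS1}. No such reduction is known in even dimensions. To our knowledge, the singularity at $\eta=1$ had not been determined for any even $n$, including the case of hard disks. Our main result gives its leading term for all $n$.

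\begin{thm}\label{main}
Let $n\geq1$, and set
\[K_n=\frac{\pi\,(n/4)^n}{\Gamma\left(1+\frac n2\right)^2\,\sin^{n+1}\left(\frac{\pi}{n+1}\right)}.\]
Then, as $\eta\uparrow1$, the solution of \eqref{PY} satisfies
\[(1-\eta)^nZ_c\longrightarrow K_n\qquad\textrm{and}\qquad (1-\eta)^{\frac{n+1}2}Z_v\longrightarrow\sqrt{2^{n-1}nK_n}.\]
\end{thm}

One has $K_1=1$ and $K_3=3$, in agreement with the explicit solutions. In even dimensions the theorem says the following.

\begin{cor}\label{disks}
If $n$ is even, then $Z_v$ has no meromorphic continuation to a neighborhood of $\eta=1$. For hard disks,
\[Z_c\sim\frac{2\pi}{3\sqrt3}\,(1-\eta)^{-2}\qquad\textrm{and}\qquad Z_v\sim\left(\frac{8\pi}{3\sqrt3}\right)^{1/2}(1-\eta)^{-3/2}.\]
\end{cor}

Earlier work on even dimensions is numerical or approximate. Lado \cite{La} solved \eqref{PY} numerically for disks. Leutheusser \cite{L2} proposed an ansatz for $c$, which Rosenfeld \cite{R} extended to all dimensions in terms of overlap volumes. The exponents in Theorem \ref{main} are the ones suggested by odd dimensions, and the factor $(1-\eta)^{-n}$ is built into approximate equations of state such as that of Baus and Colot \cite{BC}.

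The closest results are due to Adda-Bedia, Katzav, and Vella \cite{AKV1,AKV2}. They reduced \eqref{PY} to one-dimensional integral equations and computed the density expansions numerically for $n=2,4,6,8$. For disks they found a radius of convergence close to $1$, and their data suggested a pole on the positive axis. By Corollary \ref{disks}, the singularity of $Z_v$ at $\eta=1$ is not a pole. For $n=4,6,8$ they found radii of convergence much smaller than $1$.

Our proof applies also to mixtures. Consider $N$ species, with radii $R_j$ and densities $\rho_j>0$. The radii and the ratios $\rho_j/\rho$ are fixed, and $\rho=\sum\rho_j$ varies. The unknowns are now symmetric matrices of real radial $L^2$ functions such that
\begin{equation}\label{mix}
\left\{\begin{array}{rcll}
h_{jl}&=&c_{jl}+\sum_m\rho_m\,c_{jm}*h_{ml}&\textrm{in }\R^n\\
h_{jl}&=&-1&\textrm{in }B_{R_j+R_l}\\
c_{jl}&=&0&\textrm{in }\R^n\setminus B_{R_j+R_l}.
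\end{array}\right.
\end{equation}
We put $g_{jl}=1+h_{jl}$, and define $P_c$ by
\begin{equation}\label{Pc}
\frac{dP_c}{d\rho}=1-\frac1\rho\sum_{j,l}\rho_j\rho_l\int_{\R^n}c_{jl}\,dx,\qquad P_c(0)=0.
\end{equation}
Problem \eqref{PY} is the case $N=1$, $R_1=1/2$. Let
\begin{equation}\label{eps}
\eta=\sum_j\rho_j|B_{R_j}|,\qquad \sigma=\sum_j\rho_j|\partial B_{R_j}|,\qquad \e=2\sin\left(\frac{\pi}{n+1}\right)\frac{1-\eta}{\sigma},
\end{equation}
where $|\partial B_R|=n\omega_nR^{n-1}$. Thus $\e$ is a multiple of the free volume per unit of surface area. Finally, let $G\in L^2(0,\infty)$ be the function with Laplace transform
\begin{equation}\label{G}
\int_0^\infty G(x)e^{-px}dx=p^{\frac{n-1}2}\exp\left(-\frac p\pi\int_0^\infty\frac{\log(1+\xi^{n+1})}{\xi^2+p^2}\,d\xi\right),\qquad p>0.
\end{equation}

\begin{thm}\label{thmix}
Assume that \eqref{mix} has a solution for every $\eta\in(0,1)$. This is always the case if $N=1$ or $n\leq2$. Then the following holds as $\eta\uparrow1$.
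\begin{itemize}
\item[(a)] The pressure satisfies
\[\e^nP_c\longrightarrow\Lambda_n:=\frac{\pi\omega_n}{(2\pi)^n\sin\left(\frac\pi{n+1}\right)}.\]
\item[(b)] The function $G$ is continuous in $[0,\infty)$, $G(0)=1$, and
\[\sigma\,\e^{\frac{n+1}2}g_{jl}(R_j+R_l+\e x)\longrightarrow n\omega_n\left(\frac{R_jR_l}{2\pi(R_j+R_l)}\right)^{\frac{n-1}2}G(x)\]
locally uniformly for $x\in[0,\infty)$.
\end{itemize}
\end{thm}

For $n=3$, part (a) reads $P_c\sim\sigma^3/(12\pi(1-\eta)^3)$. This agrees with Lebowitz's solution \cite{Le}, whose pressure coincides with that of scaled particle theory \cite{LHP}. For mixtures of disks we obtain
\[P_c\sim\frac{1}{6\sqrt3}\,\frac{\sigma^2}{(1-\eta)^2}.\]
Scaled particle theory gives the same expression with $4\pi$ in place of $6\sqrt3$.

\begin{rem}
For mixtures in dimension $n\geq3$, solvability is a hypothesis of Theorem \ref{thmix}, and we do not prove it. See \cite{Le,RoS2} for explicit solutions in odd dimensions.
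\end{rem}

Katzav, Berdichevsky, and Schwartz \cite{KBS} observed, in several dimensions, that $g$ becomes negative at high density, which a true pair distribution function cannot do. Part (b) shows that this happens in every dimension $n\geq2$.

\begin{cor}\label{neg}
Let $n\geq2$. Under the hypothesis of Theorem \ref{thmix}, every $g_{jl}$ takes negative values if $\eta$ is close enough to $1$.
\end{cor}

Theorem \ref{main} will be deduced from two propositions. The first one relates the two equations of state at every density.

\begin{prop}\label{dil}
For every $\eta\in(0,1)$, the solution of \eqref{PY} satisfies $g(1)>0$ and
\[\frac{dZ_c}{d\eta}=2^{n-1}g(1)^2.\]
\end{prop}

Relations involving the square of the contact value are known in the physics literature; see H{\o}ye and Stell \cite{HS}. We prove this one by taking one-sided derivatives along dilations, the technique used by Ros-Oton and Serra \cite{RS} to obtain the boundary term in the fractional Pohozaev identity.

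The second proposition concerns the variational formulation of Andersen and Chandler \cite{AC}. We write
\[\hat f(k)=\int_{\R^n}f(x)e^{-ik\cdot x}dx,\qquad \langle f\rangle=(2\pi)^{-n}\int_{\R^n}f(k)\,dk,\qquad b=(\sqrt{\rho_1},\dots,\sqrt{\rho_N}).\]
Let $X$ be the space of symmetric matrices $a=(a_{jl})$ of real radial $L^2$ functions with $a_{jl}=0$ outside $B_{R_j+R_l}$. For a symmetric matrix $M\geq0$, let
\[\Psi(M)=\tr M-N-\log\det M\in[0,\infty].\]
Define
\[\E_\rho(A)=b\cdot\hat a(0)b-\langle\Psi(A)\rangle\qquad\textrm{for }\ A=I+\hat a\geq0,\quad a\in X,\]
and let $\Phi(\rho)$ be the supremum of $\E_\rho$ over all such $A$.

\begin{prop}\label{key}
For all $n$ and $N$, we have $\e^n\Phi(\rho)\to\Lambda_n$ as $\eta\uparrow1$.
\end{prop}

This is the main step, and we prove it without solving \eqref{mix}. By a duality familiar from maximum entropy extension problems \cite{DG}, any structure factor $S$ which respects the hard cores gives the upper bound $\Phi\leq\langle\Psi(S)\rangle$. We construct such an $S$ as the spectral density of the radial Laplacian in the balls $B_{R_j}$, coupled through a boundary condition that depends on the frequency. For one string, this way of producing spectral measures goes back to Krein; see \cite{DM}. Our boundary condition has reflection coefficient approximately $r(\e k)$, where $r$ is the outer function in the upper half-plane with
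\[|r(t)|^2=\frac1{1+|t|^{n+1}}\qquad\textrm{for }t\in\R.\]
For the lower bound we use overlap volumes of balls, as in \cite{R}, corrected by a boundary layer of width $\e$ built from $r^{-1/2}$. The two bounds agree to leading order. This forces the true structure factor to be close to the constructed one, which leads to Theorem \ref{thmix}~(b).

In Section \ref{sec2} we take Proposition \ref{key} for granted, and prove Proposition \ref{dil}, Theorem \ref{main}, and Theorem \ref{thmix}~(a). The upper and lower bounds in Proposition \ref{key} are established in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the proofs of Theorem \ref{thmix}~(b) and Corollary \ref{neg}. The Appendix deals with the function $r$ and the constant $\Lambda_n$.

\section{The variational problem and the two equations of state}\label{sec2}

From now on,
\[q=n+1,\qquad\mu=\frac1{\sin(\pi/q)},\qquad\kappa=\frac{n\omega_n}{(2\pi)^n},\qquad R_0=\min_jR_j.\]
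Radial functions are regarded as functions of the radius, so that $\langle f\rangle=\kappa\int_0^\infty f\,k^{n-1}dk$. Unless indicated by a subscript, constants $C$ depend only on $n$, the radii, and the ratios $\rho_j/\rho$. We fix a real radial function $\phi\in C_c^\infty(B_{R_0})$ with $\hat\phi\geq0$ in $\R^n$ and $\hat\phi\geq1$ in $B_1$.

The function $\Psi$ is convex and vanishes only at $I$. Looking at eigenvalues, one finds
\begin{equation}\label{Psi1}
|M-I|\leq C\bigl(\Psi(M)+\Psi(M)^{1/2}\bigr),\qquad \Psi(M)\leq C|M^{-1}|\,|M-I|^2.
\end{equation}
Moreover, for $S>0$ and $A\geq0$,
\begin{equation}\label{Psi2}
\Psi(S^{1/2}AS^{1/2})=\Psi(S)+\Psi(A)+\tr\bigl((S-I)(A-I)\bigr).
\end{equation}

\begin{defi}
Let $S$ be a radial function whose values are, almost everywhere, real positive definite $N\times N$ matrices. We call $S$ \emph{admissible} if $S\in L^1_{\rm loc}(\R^n)$, $S-I\in L^2(\R^n\setminus B_1)$, and
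\begin{equation}\label{adm}
\bigl\langle\tr\bigl((S-I)\hat a\bigr)\bigr\rangle=-b\cdot\hat a(0)b\qquad\textrm{for all }a\in X.
\end{equation}
\end{defi}

\begin{lem}\label{dual}
Let $S$ be admissible. Then
\begin{equation}\label{low}
\int_0^K\tr S\ k^{n-1}dk\leq CK^n\qquad\textrm{for all }K\geq1.
\end{equation}
If $\langle\Psi(S)\rangle<\infty$, then for every $A=I+\hat a\geq0$ with $a\in X$,
\begin{equation}\label{gap}
\E_\rho(A)=\langle\Psi(S)\rangle-\langle\Psi(S^{1/2}AS^{1/2})\rangle.
\end{equation}
\end{lem}

\begin{proof}
Taking $\hat a(k)=\hat\phi(k/K)I$ in \eqref{adm} gives $\langle\hat\phi(\cdot/K)\tr S\rangle\leq NK^n\langle\hat\phi\rangle$, and hence \eqref{low}. To get \eqref{gap}, integrate \eqref{Psi2} and use \eqref{adm}.
\end{proof}

Of the lemmas in this section, only Lemma \ref{dual} will be used to prove Proposition \ref{key}. The next two connect $\E_\rho$ with the equation. For uniqueness by convexity see also Pastore \cite{P}, and for the pressure formula see Baxter \cite{B}.

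\begin{lem}\label{uniq}
Let $(h,c)$ solve \eqref{mix}, and set
\begin{equation}\label{AS}
A_{jl}=\delta_{jl}-b_jb_l\hat c_{jl},\qquad S_{jl}=\delta_{jl}+b_jb_l\hat h_{jl}.
\end{equation}
Then $S=A^{-1}$ is admissible, $A$ is the unique maximizer of $\E_\rho$, and $\Phi(\rho)=\langle\Psi(S)\rangle$. In particular, the solution is unique.
\end{lem}

\begin{proof}
The first equation in \eqref{mix} means that $AS=I$ a.e. The least eigenvalue of $A$ is a radial Lipschitz function which tends to $1$ at infinity. If it vanished at some $k_0>0$, we would have $|S(k)|\geq\delta/|k-k_0|$ for some $\delta>0$, contradicting $S-I\in L^2$. Hence $A>0$ for $k\neq0$.

Identity \eqref{adm} follows from Plancherel's theorem and the second equation in \eqref{mix}. By \eqref{Psi2}, the function $\Psi(S)+\Psi(A)=-\tr((S-I)(A-I))$ is integrable. The remaining claims now follow from \eqref{gap}.
\end{proof}

\begin{lem}\label{exist}
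If $N=1$ or $n\leq2$, then \eqref{mix} has a solution for every $\eta\in(0,1)$. Whenever \eqref{mix} is solvable for all these $\eta$, the function $\Phi$ is convex and
\begin{equation}\label{PPhi}
P_c=\rho+\Phi(\rho).
\end{equation}
Moreover, for each $k$, the matrix $A(k)$ depends continuously on $\rho$ and tends to $I$ as $\rho\downarrow0$.
\end{lem}

\begin{proof}
Let $\eta<1$. By Proposition \ref{key} there is $\rho'>\rho$ with $\Phi(\rho')<\infty$. With $\theta=\rho/\rho'$,
\begin{equation}\label{coer}
\E_\rho(A)\leq\theta\,\Phi(\rho')-(1-\theta)\langle\Psi(A)\rangle.
\end{equation}
Thus $\langle\Psi(A)\rangle$ is bounded along a maximizing sequence. By \eqref{Psi1}, $\hat a$ is bounded in $L^1+L^2$. Since $a$ has fixed compact support, it is bounded in $L^2$. Along a subsequence $a$ converges weakly and $\hat a$ pointwise, and by Fatou's lemma the limit $A$ is a maximizer.

Divide the inequality $\E_\rho(I+\lambda\hat a)\leq\E_\rho(A)$ by $1-\lambda$ and let $\lambda\uparrow1$. Fatou's lemma gives
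\[0\leq\langle\tr(A+A^{-1}-2I)\rangle\leq b\cdot\hat a(0)b.\]
So $A^{-1}\in L^1_{\rm loc}$, and as before $A>0$ for $k\neq0$. If $N=1$, this inequality also gives $A(0)\geq1$. If $n\leq2$, then $A(0)>0$ because $A(k)=A(0)+O(|k|^2)$ and $|k|^{-2}\notin L^1_{\rm loc}$. In both cases $A^{-1}$ is bounded, and we may vary $a$ in every direction of $X$. The Euler--Lagrange equation is \eqref{adm} for $S=A^{-1}$. Since $S-I\in L^2$, formulas \eqref{AS} define a solution of \eqref{mix}.

Now assume that \eqref{mix} is solvable for all $\eta\in(0,1)$. The function $\Phi$ is a supremum of affine functions of $\rho$, it is finite for $\eta<1$, and $\Phi\geq0=\Phi(0)$. Hence it is convex and continuous at $0$. If $A$ is the maximizer, then $\rho^{-1}b\cdot\hat a(0)b$ is a subgradient of $\Phi$ at $\rho$. Comparing with \eqref{Pc}, we obtain \eqref{PPhi}.

Finally, consider a sequence of densities converging to some $\rho\geq0$ with $\eta<1$. By \eqref{coer} the corresponding functions $a$ are bounded in $L^2$, and each weak limit gives a maximizer of $\E_\rho$. The last claim follows from uniqueness, the maximizer for $\rho=0$ being $I$.
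\end{proof}

\begin{proof}[Proof of Proposition \ref{dil}]
Here $A=1+\hat a$ is scalar, continuous, and positive, and it tends to $1$ at infinity. The function $\gamma=h-c$ is continuous. We have $a=\rho(1+\gamma)$ in $B_1$ and $g=1+\gamma$ outside $B_1$. For $\lambda>0$, let
\[A_\lambda(k)=A(\lambda k),\qquad a_\lambda(x)=\lambda^{-n}a(x/\lambda),\qquad E(\lambda)=\langle\Psi(A_\lambda/A)\rangle,\]
and let $\tau=\langle\Psi(A)\rangle>0$. Integrate \eqref{Psi2} for $S=1/A$ and $A_\lambda$, and subtract the case $\lambda=1$. Since $\int a_\lambda=\int a$ and $ga=0$, we find
\[E(\lambda)=(\lambda^{-n}-1)\tau+\rho\int_{\R^n}h\,(a_\lambda-a)\,dx=(\lambda^{-n}-1)\tau+\rho\int_{\R^n}g\,a_\lambda\,dx.\]
The last integrand vanishes if $\lambda<1$, and it is supported in $\{1\leq|x|\leq\lambda\}$ if $\lambda>1$. Therefore
\[E'(1^-)=-n\tau,\qquad E'(1^+)=-n\tau+n\omega_n\rho^2g(1)^2.\]

On the other hand, $E(1/\lambda)=\lambda^n\langle\Psi(A/A_\lambda)\rangle$. As $\lambda\to1$ we have $A_\lambda/A\to1$ uniformly, and $\Psi(1/s)/\Psi(s)\to1$ as $s\to1$. Hence $E(1/\lambda)=(1+o(1))E(\lambda)$, which gives $E'(1^+)=-E'(1^-)$. We conclude that $\omega_n\rho^2g(1)^2=2\tau$. By Lemma \ref{exist}, $\Phi$ is $C^1$ and
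\[\tau=\rho\hat a(0)-\Phi=\rho\Phi'-\Phi=\rho^2\,\frac{dZ_c}{d\rho}.\]
This proves the identity, and also that $g(1)\neq0$.

It remains to find the sign. We have $\rho\hat\gamma=A+A^{-1}-2\geq0$ and, by \eqref{adm}, $\langle\hat\gamma\rangle=\hat a(0)$. By Lemma \ref{exist} and Scheff\'e's lemma, $\hat\gamma$ depends continuously on $\rho$ in $L^1$, and it tends to $0$ in $L^1$ as $\rho\downarrow0$. Thus $g(1)$ is continuous in $\rho$ and tends to $1$ as $\rho\downarrow0$. Hence it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmix} {\rm(a)}, Theorem \ref{main}, and Corollary \ref{disks}]
Theorem \ref{thmix}~(a) follows from \eqref{PPhi} and Proposition \ref{key}.

For problem \eqref{PY} we have $\sigma=2n\eta$, $\e=(1-\eta)/(n\mu\eta)$, and $\rho\to2^n/\omega_n$. Therefore
\[(1-\eta)^nZ_c\longrightarrow2^{-n}\omega_n(n\mu)^n\Lambda_n=\pi\omega_n^2\mu^{n+1}\left(\frac n{4\pi}\right)^n=K_n.\]
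Since $\Phi'$ is monotone, the asymptotic formula for $\Phi$ may be differentiated, and we get $dZ_c/d\eta\sim nK_n(1-\eta)^{-n-1}$. By Proposition \ref{dil},
\[Z_v=1+\eta\sqrt{2^{n-1}\,dZ_c/d\eta},\]
and Theorem \ref{main} follows. For even $n$ the exponent $(n+1)/2$ is not an integer, and $K_2=2\pi/(3\sqrt3)$. This gives the corollary.
\end{proof}

\section{An approximate structure factor: the upper bound}\label{sec3}

In this section we show that $\limsup\e^n\Phi\leq\Lambda_n$. Let $\Cp$ be the closed upper half-plane. The following lemma is proved in the Appendix.

\begin{lem}\label{lemr}
There is a function $r$, continuous and without zeros in $\Cp$ and holomorphic in its interior, with the following properties.
\begin{itemize}
\item[(a)] $r(-\bar t)=\overline{r(t)}$ in $\Cp$, and $|r(t)|^2=(1+|t|^q)^{-1}$ for $t\in\R$.
\item[(b)] $|r(t)|<1$ for $t\neq0$, and $C^{-1}\leq(1+|t|)^{q/2}|r(t)|\leq C$ in $\Cp$.
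\item[(c)] $r(t)=1+i\mu t+O(|t|^2)$ as $t\to0$, and $p^{q/2}r(ip)\to1$ as $p\to+\infty$.
\item[(d)] Formula \eqref{G} defines a real function $G\in L^2(0,\infty)$, and
\[\int_0^\infty G(x)e^{itx}dx=(-it)^{\frac{n-1}2}r(t).\]
\end{itemize}
Moreover,
\begin{equation}\label{Lambda}
-\kappa\int_0^\infty\log\bigl(1-|r(t)|^2\bigr)\,t^{n-1}dt=\Lambda_n.
\end{equation}
\end{lem}

In the rest of the paper, the variables $t$ and $k$ are related by
\[t=\e k.\]
Real parts of matrices are taken entry by entry. For complex symmetric matrices, this is the same as taking the Hermitian part. Let
\[v_j=\left(\frac{\rho_j|\partial B_{R_j}|}{\sigma}\right)^{1/2},\qquad\Pi=vv^T,\qquad\Theta=\diag\left(e^{i(R_jk-(n-1)\pi/4)}\right),\]
and
\[\zeta=\Theta v,\qquad\chi=\zeta^T\zeta.\]
The vector $v$ has length $1$ and does not depend on $\rho$. For real $k$ we have $|\zeta|=1$ and $|\chi|\leq1$. Each power $\chi^m$, $m\geq1$, is a finite combination of exponentials $e^{i\lambda k}$ with $\lambda>0$. Hence, by the Riemann--Lebesgue lemma,
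\begin{equation}\label{RL}
\int_0^\infty f(t)\,\chi(t/\e)^m\,dt\longrightarrow0\quad\textrm{as }\e\to0,\qquad\textrm{for }f\in L^1,\ m\geq1.
\end{equation}

The structure factor will be modeled on the following matrix.

\begin{lem}\label{model}
For $|w|<1$ and $k>0$, the matrix
\[\Sigma(w,k)=I+2\re\frac{w\,\zeta\zeta^T}{1-w\chi}\]
is positive definite, and
\[\det\Sigma=\frac{1-|w|^2}{|1-w\chi|^2},\qquad \Sigma^{-1}=I+\frac2{1-|w|^2}\re\bigl(|w|^2\zeta\zeta^*-w\,\zeta\zeta^T\bigr).\]
\end{lem}

\begin{proof}
The matrix $\Omega=w\zeta\zeta^T$ is symmetric, and $\Omega^2=w\chi\Omega$. Thus
\[\Sigma=\re\bigl((I-\Omega)^{-1}(I+\Omega)\bigr)=(I-\Omega)^{-1}(I-|w|^2\zeta\zeta^*)(I-\Omega^*)^{-1}.\]
This gives positivity and the determinant. To get the inverse, expand the product $(I-\Omega^*)\bigl(I+\frac{|w|^2}{1-|w|^2}\zeta\zeta^*\bigr)(I-\Omega)$.
\end{proof}

We need some classical facts on Bessel functions \cite{Wa}. Let $\nu=n/2-1$. For $z\in\Cp\setminus\{0\}$, with $0\leq\arg z\leq\pi$, set
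\[\sj_m(z)=\sqrt{\pi z/2}\,J_{\nu+m}(z),\qquad\sh_m(z)=\sqrt{\pi z/2}\,H^{(1)}_{\nu+m}(z),\qquad m=0,1.\]
\begin{itemize}
\item[(B1)] $\sj_1\sh_0-\sj_0\sh_1=i$. On $(0,\infty)$, the functions $\sj_m=\re\sh_m$ are bounded.
\item[(B2)] $\im(\sj_1\overline{\sj_0})\geq0$. Indeed, $\sj_1/\sj_0=\sum2z/(z_m^2-z^2)$, where $z_m$ are the positive zeros of $J_\nu$.
\item[(B3)] $\sh_0$ has no zeros, and $|i\sh_1/\sh_0-1|\leq C/|z|$.
\item[(B4)] Replacing $z$ by $-\bar z$ turns $\sj_0$ and $i\sj_1$ into $e^{i\pi(n-1)/2}$ times their conjugates. It turns $\sh_0$ and $i\sh_1$ into $e^{-i\pi(n-1)/2}$ times their conjugates.
\item[(B5)] Let $\theta=z-(n-1)\pi/4$. As $z\to\infty$ with $0\leq\arg z\leq\pi/2$, the differences $\sj_0-\cos\theta$ and $\sj_1-\sin\theta$ are $O(e^{\im z}/|z|)$, and $\sh_0=e^{i\theta}(1+O(1/|z|))$.
\item[(B6)] As $z\to0$, the function $z^{n-1}\sh_0/\sj_0$ stays bounded, and
\[\sj_0=\left(\tfrac\pi2\kappa\,n\omega_n\right)^{1/2}z^{\frac{n-1}2}\bigl(1+O(z^2)\bigr),\qquad \sj_1/\sj_0=z/n+O(z^3).\]
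\end{itemize}

\begin{prop}\label{Seps}
If $\eta<1$ is close enough to $1$, there is an admissible function $S_\e$ such that:
\begin{itemize}
\item[(i)] $S_\e\geq C^{-1}\min\{t,1\}^qI$ for $t>0$.
\item[(ii)] $|S_\e-I|\leq Ct^{-q/2}$ for $t\geq1$.
\item[(iii)] $S_\e(k)-\Sigma(r(t),k)\to0$ as $\e\to0$, locally uniformly for $t\in(0,\infty)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: construction.} For $k\in\Cp\setminus\{0\}$, let $\sJ_m=\diag(\sj_m(R_jk))$ and $\sH_m=\diag(\sh_m(R_jk))$. Define
\[y=\frac{1-r(t)}{1+r(t)},\qquad Y_*=i\sH_1\sH_0^{-1},\qquad Y=I+(y-1)\Pi+y^{q+1}(Y_*-I).\]
By Lemma \ref{lemr}, $|y|\leq C\min\{|t|,1\}$ and $|y-1|\leq C(1+|t|)^{-q/2}$. Hence (B3) gives
\begin{equation}\label{err}
|y^{q+1}(Y_*-I)|\leq C\e\min\{|t|,1\}^q.
\end{equation}
In particular, the symmetric matrix $Y$ is bounded and continuous in $\Cp$. On the real axis, $\re y=(1-|r|^2)/|1+r|^2\geq\frac18\min\{|t|,1\}^q$. So, for small $\e$,
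\begin{equation}\label{ReY}
\re Y\geq\tfrac1{16}\min\{|t|,1\}^qI\qquad\textrm{for }k\in\R.
\end{equation}
By the Poisson formula, $\re Y>0$ in all of $\Cp\setminus\{0\}$.

We claim that $D=Y\sJ_0-i\sJ_1$ is invertible there. Given $\xi\in\mathbb C^N$, let $u=\sJ_0\xi$. By (B2),
\begin{equation}\label{Dinv}
\re(u^*D\xi)\geq u^*(\re Y)u.
\end{equation}
If $D\xi=0$, then $\sJ_0\xi=0$, and so $\sJ_1\xi=0$. By (B1), $\xi=0$. We may therefore define
\[W=D^{-1}(Y_*-Y)\sH_0\quad\textrm{in }\Cp\setminus\{0\},\qquad S_\e=I+\re W\quad\textrm{for }k>0.\]
Where $\sJ_0$ is invertible, (B1) allows us to write
\begin{equation}\label{W}
W=\sJ_0^{-1}Q^{-1}\sJ_0^{-1}-\sJ_0^{-1}\sH_0,\qquad Q=Y-i\sJ_1\sJ_0^{-1}.
\end{equation}
For $k>0$ we have $\re(\sJ_0^{-1}\sH_0)=I$ and $\re Q=\re Y$. Since $D=Q\sJ_0$, it follows that
\begin{equation}\label{Spos}
S_\e=D^{-1}(\re Y)(D^{-1})^*.
\end{equation}
By continuity, this holds for all $k>0$.

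\emph{Step 2: proof of {\rm(i)}--{\rm(iii)}.} For $k>0$ we have $|D|\leq C$, so (i) follows from \eqref{ReY} and \eqref{Spos}.

For $k\geq1$ we have $\sJ_0^2+\sJ_1^2\geq C^{-1}I$, by (B1) and (B5). Using \eqref{ReY} and \eqref{Dinv} to bound $\sJ_0\xi$ in terms of $D\xi$, and then $i\sJ_1\xi=Y\sJ_0\xi-D\xi$, we obtain
\[|D^{-1}|\leq C\min\{t,1\}^{-q}\qquad\textrm{for }k\geq1.\]
In the same range, $\sH_0$ is bounded and
\[|Y_*-Y|=|(1-y)\Pi+(1-y^{q+1})(Y_*-I)|\leq C(1+t)^{-q/2}.\]
This gives (ii).

Let now $t$ stay in a compact subset of $(0,\infty)$. Up to errors $O(\e)$, we have $Y_*=I$, $Y=I-\frac{2r}{1+r}\Pi$, $\sH_0=\Theta$, $2\sJ_0=\Theta+\Theta^{-1}$, and $\sJ_0-i\sJ_1=\Theta^{-1}$. Hence
\[(I+r\Pi)D=\Theta^{-1}-r\Pi\Theta+O(\e),\qquad (I+r\Pi)(Y_*-Y)\sH_0=2r\Pi\Theta+O(\e).\]
Since $\Theta\Pi\Theta=\zeta\zeta^T$, we get $W=2(I-r\zeta\zeta^T)^{-1}r\zeta\zeta^T+O(\e)$, which is (iii).

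\emph{Step 3: admissibility.} In this step $\e$ is fixed. Let $U=k^{n-1}W$. By (B4) and Lemma \ref{lemr}~(a), $U(-\bar k)=\overline{U(k)}$.

As $k\to0$, Lemma \ref{lemr}~(c) and \eqref{eps} give $y=-ik(1-\eta)/\sigma+O(|k|^2)$. Thus, by \eqref{err} and (B6),
\[Q=I-\Pi-ikQ_1+O(|k|^2),\qquad Q_1=\frac{1-\eta}\sigma\,\Pi+\frac1n\diag(R_j).\]
Since $\sum v_j^2R_j/n=\eta/\sigma$, we have $v\cdot Q_1v=1/\sigma$. This identity is the reason for the choice of $\e$ in \eqref{eps}. Consequently $Q^{-1}=i\sigma k^{-1}\Pi+O(1)$, and \eqref{W} and (B6) yield
\begin{equation}\label{pole}
U(k)=\frac{2i}{\pi\kappa k}\,bb^T+O(1)\qquad\textrm{as }k\to0\textrm{ in }\Cp.
\end{equation}
In particular $k^{n-1}S_\e$ is bounded near $0$, so $S_\e\in L^1_{\rm loc}(\R^n)$. By (ii), $S_\e-I\in L^2(\R^n\setminus B_1)$.

As $k\to\infty$ with $0\leq\arg k\leq\pi/2$, we have $Y\to I$. By (B5),
\[D\Theta=(Y-I)\sJ_0\Theta+(\sJ_0-i\sJ_1)\Theta\longrightarrow I.\]
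Hence $\Theta^{-1}W\Theta^{-1}$ stays bounded. Using the symmetry of $U$, we deduce that
\begin{equation}\label{decay}
U_{jl}(k)=O\bigl(|k|^{n-1}e^{-(R_j+R_l)\im k}\bigr)\qquad\textrm{as }k\to\infty\textrm{ in }\Cp.
\end{equation}

By density, it suffices to prove \eqref{adm} when $a_{jl}\in C_c^\infty(B_{R_j+R_l})$. Then $\hat a_{jl}$ is an even entire function of $k$, real on $\R$, and it is $O(|k|^{-m}e^{(R_j+R_l)|\im k|})$ for every $m$. Apply Cauchy's theorem to $\tr(U\hat a)$ in the half-annulus $\{\delta<|k|<1/\delta,\ \im k>0\}$, and let $\delta\to0$. The large arc contributes $0$, by \eqref{decay}. The small arc contributes $\frac2\kappa\,b\cdot\hat a(0)b$, by \eqref{pole}. The two segments contribute
\[2\int_0^\infty\tr\bigl((S_\e-I)\hat a\bigr)k^{n-1}dk.\]
The sum of these terms is zero, and this is \eqref{adm}.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{key}]
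Let $2\leq T\leq1/\e$. For $t\geq T$ we have $\Psi(S_\e)\leq Ct^{-q}$, by (i), (ii), and \eqref{Psi1}. For $t\leq1/T$ we have $\Psi(S_\e)\leq\tr S_\e+C|\log t|$, by (i). Using \eqref{low}, we get
\begin{equation}\label{tails}
\int_{(0,\infty)\setminus[1/T,T]}\Psi(S_\e)\,t^{n-1}dt\leq C\,\frac{\log T}T.
\end{equation}
On $[1/T,T]$, property (iii) and Lemma \ref{model} give, uniformly,
\[\Psi(S_\e)=-\log(1-|r|^2)+2\re\sum_{m\geq2}\left(1-\frac1m\right)(r\chi)^m+o(1).\]
By \eqref{RL}, the integral of the sum against $t^{n-1}dt$ tends to $0$. Letting $\e\to0$ and then $T\to\infty$, and using \eqref{Lambda}, we find
\begin{equation}\label{upper}
\e^n\langle\Psi(S_\e)\rangle=\kappa\int_0^\infty\Psi(S_\e)\,t^{n-1}dt\longrightarrow\Lambda_n.
\end{equation}
Since $\Phi\leq\langle\Psi(S_\e)\rangle$ by \eqref{gap}, the bound follows.
\end{proof}

\section{A boundary layer: the lower bound}\label{sec4}

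We now construct a competitor for $\E_\rho$. We will use that, for a radial function $f$,
\begin{equation}\label{FT}
\hat f(k)=2\int_0^\infty f(s)\left(\frac{2\pi s}k\right)^{\frac{n-1}2}\sj_0(sk)\,ds,\qquad \widehat{\mathbf 1_{B_R}}(k)=\frac2k\left(\frac{2\pi R}k\right)^{\frac{n-1}2}\sj_1(Rk).
\end{equation}

Fix $\delta\in(0,1)$. For $\im t\leq0$, let
\[F(t)=r(-t)^{-1/2}(1+i\delta t)^{-n},\qquad F(0)=1,\]
and for $t>0$ let $\alpha(t)=2t^{-q}(|F(t)|^2-1)$. The next lemma provides the profile $u$ of the boundary layer.

\begin{lem}\label{layer}
We have $\alpha\leq(1+\delta^2)^{-1}$ and $\alpha\in L^1(t^{n-1}dt)$. There is a real function $u\in L^2(0,\infty)$ whose one-dimensional Fourier transform satisfies $1+it\hat u(t)=F(t)$, and
\begin{equation}\label{ident}
\pi\mu+2\pi\int_0^\infty u^2dx=\int_0^\infty\alpha\,t^{n-1}dt+2\pi n\delta.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lemr}, $F$ is bounded, $F(-\bar t)=\overline{F(t)}$, and
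\[F(t)=1+i(\mu/2-n\delta)t+O(|t|^2)\qquad\textrm{as }t\to0.\]
Hence $\alpha t^{n-1}=2(|F|^2-1)/t^2$ is integrable. For $t>0$ we have $|F|^2\leq(1+t^q/2)/(1+\delta^2t^2)$, and therefore
\[\alpha\leq\frac{1-2\delta^2t^{2-q}}{1+\delta^2t^2}\leq\frac1{1+\delta^2}.\]
The last inequality is checked separately for $t\leq1$ and $t\geq1$.

The function $(F-1)/(it)$ belongs to the Hardy space $H^2$ of the lower half-plane, so $u$ exists by the Paley--Wiener theorem. Cauchy's theorem for $(F-1)/t^2$ in this half-plane, with a small arc around $0$, gives
\[\int_\R\frac{\re F-1}{t^2}\,dt=\pi\left(\frac\mu2-n\delta\right).\]
Finally, $2\pi\int u^2=\int_\R|F-1|^2t^{-2}dt$ and $|F-1|^2=(|F|^2-1)-2(\re F-1)$. This yields \eqref{ident}.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition \ref{key}]
\emph{Step 1: the competitor.} Let $u_\e=u\mathbf 1_{(0,\e^{-1/4})}$, and define $f=(f_1,\dots,f_N)$ by
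\[f_j=b_j\left(\frac{2\pi\kappa}{\sigma\e^q}\right)^{1/2}\varphi_j,\qquad \varphi_j(x)=\mathbf 1_{B_{R_j}}(x)+u_\e\left(\frac{R_j-|x|}\e\right).\]
Let $\alpha_\e$ be the convolution in $\R^n$ of $\alpha(\e|\cdot|)$ with the probability density $\hat\phi/\int\hat\phi$. Then $\alpha_\e\in L^1\cap L^\infty$, $\alpha_\e\leq(1+\delta^2)^{-1}$, and $\alpha_\e(t/\e)\to\alpha(t)$ in $L^1(t^{n-1}dt)$. Set
\[A_\e=I-\alpha_\e V+\hat f\hat f^{\,T},\qquad V=\re(\zeta\zeta^*).\]

Since $V\geq0$ and $\tr V=1$, we have
\begin{equation}\label{Abelow}
A_\e\geq\frac{\delta^2}{1+\delta^2}\,I\qquad\textrm{and}\qquad\log\det A_\e\geq-C_\delta|\alpha_\e|.
\end{equation}
The entry $V_{jl}=v_jv_l\cos((R_j-R_l)|k|)$ is the Fourier transform of a distribution supported in $\{|x|\leq|R_j-R_l|\}$, and $\alpha_\e$ is the transform of a function supported in $B_{R_0}$. Also, $f_j*f_l$ vanishes outside $B_{R_j+R_l}$. Hence $A_\e=I+\hat a$ with $a\in X$. Using $\alpha_\e(0)\leq1$, we get
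\begin{equation}\label{EA}
\E_\rho(A_\e)\geq-\rho+(b\cdot\hat f(0))^2-\|f\|_{L^2}^2+\langle\alpha_\e\rangle+\langle\log\det A_\e\rangle.
\end{equation}

\emph{Step 2: the quadratic terms.} Write $\sum_j\rho_j\int\varphi_j=\eta+d$, where $|d|\leq C\e\|u_\e\|_{L^1}\leq C_\delta\e^{7/8}$. Then
\[\sum_j\rho_j\int\varphi_j^2=\eta+2d+\sigma\e\int_0^\infty u^2+o(\e).\]
Since $1-\eta=\mu\sigma\e/2$, it follows that
\[\Bigl(\sum_j\rho_j\int\varphi_j\Bigr)^2-\sum_j\rho_j\int\varphi_j^2=-\sigma\e\left(\frac\mu2+\int_0^\infty u^2\right)+o(\e).\]
Moreover, $\e^n\langle\alpha_\e\rangle=\kappa\int_0^\infty\alpha\,t^{n-1}dt$. By \eqref{ident}, we conclude that
\begin{equation}\label{quad}
\e^n\left((b\cdot\hat f(0))^2-\|f\|_{L^2}^2+\langle\alpha_\e\rangle\right)\longrightarrow-2\pi n\kappa\delta.
\end{equation}

\emph{Step 3: the determinant.} Fix $T>1$. Note that $f_j=\e^{-q/2}v_j(2\pi R_j)^{-(n-1)/2}\varphi_j$. By \eqref{FT} and (B5), for $t\in[1/T,T]$,
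\[\hat f_j=2t^{-\frac{n-1}2}\re\left(\zeta_j\left(\frac1{it}+\hat u_\e(t)\right)\right)+O\left(\e+\e\int_0^\infty(1+x)|u_\e|\,dx\right).\]
The error tends to $0$, and $\hat u_\e\to\hat u$ in $L^2$. Thus $\hat f-2t^{-q/2}\re(-iF\zeta)\to0$ in $L^2(1/T,T)$. By the definition of $\alpha$, this gives $A_\e-\widetilde A\to0$ in $L^1(1/T,T)$, where
\[\widetilde A=I+2t^{-q}\re\bigl(\zeta\zeta^*-F^2\zeta\zeta^T\bigr).\]
The matrix $\widetilde A$ also satisfies the first bound in \eqref{Abelow}, because $\widetilde A\geq I-\alpha V$. On the matrices satisfying that bound, $\log\det$ is Lipschitz.

For $t>0$ we have $t^{-q}=|r|^2/(1-|r|^2)$. Define $w=w_\delta(t)$, with $|w|<1$, by
\[\frac w{1-|w|^2}=t^{-q}F^2=\frac r{1-|r|^2}\,(1+i\delta t)^{-2n}.\]
Then $|w_\delta|\leq|r|$, and $|w_\delta|$ increases to $|r|$ as $\delta\downarrow0$. By Lemma \ref{model} and $V\geq0$, we have $\widetilde A\geq\Sigma(w,k)^{-1}$. Therefore
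\[\log\det\widetilde A\geq-\log(1-|w|^2)+2\re\log(1-w\chi).\]
Expanding the last logarithm and using \eqref{RL}, we see that its integral over $[1/T,T]$ against $t^{n-1}dt$ tends to $0$. Outside this interval we use the second bound in \eqref{Abelow}. Letting $\e\to0$ and then $T\to\infty$, we obtain
\[\liminf\e^n\langle\log\det A_\e\rangle\geq-\kappa\int_0^\infty\log(1-|w_\delta|^2)\,t^{n-1}dt.\]
Combine this with \eqref{EA} and \eqref{quad}, and let $\delta\downarrow0$. By monotone convergence and \eqref{Lambda}, $\liminf\e^n\Phi\geq\Lambda_n$.
\end{proof}

\section{Behavior of $g_{jl}$ near contact}\label{sec5}

Let $A$ and $S=A^{-1}$ be given by the solution of \eqref{mix}, as in \eqref{AS}. All limits in this section are taken as $\eta\uparrow1$. We first show that $S$ is close to $S_\e$.

\begin{lem}\label{close}
For every large enough $T$, the following holds.
\begin{itemize}
\item[(a)] $S-\Sigma(r(t),k)\to0$ in $L^1(1/T,T)$.
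\item[(b)] $\limsup\int_T^\infty\bigl(\Psi(S)+\Psi(A)\bigr)t^{n-1}dt\leq CT^{-1}\log T$.
\item[(c)] $\limsup\int_0^T\bigl(|S|+|A|\bigr)t^{2n}dt<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M=S_\e^{1/2}AS_\e^{1/2}$. By Lemma \ref{uniq} and \eqref{gap},
\[\langle\Psi(M)\rangle=\langle\Psi(S_\e)\rangle-\Phi=\langle\Psi(S_\e)-\Psi(S)\rangle.\]
Thus, by \eqref{upper} and Proposition \ref{key},
\begin{equation}\label{small}
\int_0^\infty\Psi(M)\,t^{n-1}dt=\int_0^\infty\bigl(\Psi(S_\e)-\Psi(S)\bigr)t^{n-1}dt\longrightarrow0.
\end{equation}
On $[1/T,T]$, the matrices $S_\e$ and $S_\e^{-1}$ are uniformly bounded, and $M\to I$ in measure. Hence $S-S_\e\to0$ in measure there. The positive part of $\Psi(S_\e)-\Psi(S)$ is at most $\Psi(S_\e)$. By bounded convergence and \eqref{tails}, it tends to $0$ in $L^1(t^{n-1}dt)$. Then \eqref{small} gives
\begin{equation}\label{L1}
\int_0^\infty|\Psi(S_\e)-\Psi(S)|\,t^{n-1}dt\longrightarrow0.
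\end{equation}
Since $|S|\leq C(1+\Psi(S))$, the convergence of $S-S_\e$ holds in $L^1(1/T,T)$. With Proposition \ref{Seps}~(iii), this proves (a).

The bound for $\Psi(S)$ in (b) follows from \eqref{L1} and \eqref{tails}. By \eqref{Psi2}, \eqref{Psi1}, and Proposition \ref{Seps}~(ii),
\[\Psi(A)\leq\Psi(M)+Ct^{-q/2}\bigl(\Psi(A)+\Psi(A)^{1/2}\bigr)\qquad\textrm{for }t\geq1.\]
So $\Psi(A)\leq2\Psi(M)+Ct^{-q}$ for large $t$, and (b) follows from \eqref{small}.

Finally, Proposition \ref{Seps}~(i) gives $|A|\leq C\min\{t,1\}^{-q}(1+\Psi(M))$. Since $2n-q=n-1$, part (c) follows from \eqref{small} and \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmix} {\rm(b)}]
Fix $j$ and $l$, and let $R=R_j+R_l$. For $x\geq0$, define
\[G_\e(x)=\frac{b_jb_l}{v_jv_l}\,(2\pi R)^{\frac{n-1}2}\e^{q/2}\,h_{jl}(R+\e x).\]
Since $v_jv_l/(b_jb_l)=n\omega_n(R_jR_l)^{(n-1)/2}/\sigma$, we must show that $G_\e\to G$ locally uniformly in $[0,\infty)$.

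Outside $B_R$ we have $h_{jl}=h_{jl}-c_{jl}$. The Fourier transform of $b_jb_l(h_{jl}-c_{jl})$ is the corresponding entry of $S+A-2I$. This matrix is nonnegative, and its trace $\Psi(S)+\Psi(A)$ is integrable. By Fourier inversion,
\begin{equation}\label{Geps}
G_\e(x)=\frac1{\pi v_jv_l}\int_0^\infty(S+A-2I)_{jl}\,L_\e(x,t)\,t^{\frac{n-1}2}dt,
\end{equation}
where
\[L_\e(x,t)=\left(\frac R{R+\e x}\right)^{\frac{n-1}2}\sj_0(Rk+xt).\]
On $(0,\infty)$, the function $z^{-(n-1)/2}\sj_0(z)$ and all its derivatives are $O((1+z)^{-(n-1)/2})$. Therefore
\begin{equation}\label{L}
|\partial_x^mL_\e(x,t)|\leq C_m\,t^m\min\{k,1\}^{\frac{n-1}2}\qquad\textrm{for }x\geq0,\ m\geq0.
\end{equation}

\emph{Step 1: weak convergence.} Let $\psi\in C_c^\infty(0,\infty)$ be real, and let $\psi_\e(t)=\int\psi(x)L_\e(x,t)\,dx$. Plancherel's theorem, applied to $h_{jl}$ itself, gives
\[\int_0^\infty G_\e\psi\,dx=\frac1{\pi v_jv_l}\int_0^\infty(S-I)_{jl}\,\psi_\e(t)\,t^{\frac{n-1}2}dt.\]
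We split the last integral into three ranges.

Divide $(0,1/T)$ into $(0,\e)$ and dyadic intervals. By \eqref{low} and \eqref{L}, this range contributes at most $C_\psi T^{-q/2}$.

For $t\geq T$, (B5) and an integration by parts give $|\psi_\e|\leq C_\psi/t$. Since $\int_0^\infty\Psi(S)t^{n-1}dt$ is bounded, \eqref{Psi1} and the Cauchy--Schwarz inequality show that this range contributes at most $C_\psi T^{-1/2}$.

On $[1/T,T]$, Lemma \ref{close}~(a) and (B5) allow us to replace $(S-I)_{jl}$ and $L_\e$ by
\[2v_jv_l\re\Bigl(r\,e^{i(Rk-(n-1)\pi/2)}\sum_{m\geq0}(r\chi)^m\Bigr)\qquad\textrm{and}\qquad\cos\left(Rk+xt-\frac{(n-1)\pi}4\right).\]
In the product of these two expressions, the only term which does not oscillate in $k=t/\e$ is $v_jv_l\re(r\,e^{-i(n-1)\pi/4}e^{-ixt})$. The other terms disappear in the limit, by the Riemann--Lebesgue lemma.

Letting $T\to\infty$ and using Lemma \ref{lemr}~(d), we conclude that
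\[\int_0^\infty G_\e\psi\,dx\longrightarrow\frac1\pi\int_0^\infty\re\left((-it)^{\frac{n-1}2}r(t)\hat\psi(t)\right)dt=\int_0^\infty G\psi\,dx.\]

\emph{Step 2: compactness.} Let $G_\e^T$ be given by \eqref{Geps} with the integral restricted to $(0,T)$. By \eqref{L} and Lemma \ref{close}~(b) and (c),
\[\limsup\|G_\e-G_\e^T\|_{L^\infty}\leq C\,\frac{\log T}T,\qquad\limsup\|\partial_x^{2n}G_\e^T\|_{L^\infty}<\infty.\]
By Step 1 and the first bound, $\int G_\e^T\psi$ stays bounded for each $\psi$. By the second bound, the same is true for the Taylor polynomial of $G_\e^T$ at $0$ of degree $2n-1$, and so its coefficients stay bounded. Hence, for each $T$, the functions $G_\e^T$ stay bounded in $C^1_{\rm loc}([0,\infty))$.

By the Arzel\`a--Ascoli theorem and a diagonal argument in $T$, every sequence $\e\to0$ has a subsequence along which $G_\e$ converges locally uniformly in $[0,\infty)$. By Step 1 the limit is $G$, which is therefore continuous. Finally, Lemma \ref{lemr}~(c) gives
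\[G(0)=\lim_{p\to\infty}p\int_0^\infty G(x)e^{-px}dx=\lim_{p\to\infty}p^{q/2}r(ip)=1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{neg}]
If $n\geq2$, the right hand side of \eqref{G} tends to $0$ as $p\downarrow0$. This is impossible for a continuous function $G\geq0$ with $G(0)=1$. Thus $G(x_0)<0$ for some $x_0>0$. By Theorem \ref{thmix}~(b), $g_{jl}(R_j+R_l+\e x_0)\to-\infty$.
\end{proof}

\appendix
\section{The function $r$ and the constant $\Lambda_n$}

\begin{proof}[Proof of Lemma \ref{lemr}]
For $\im t>0$, define
\[r(t)=\exp\left(\frac i{2\pi}\int_\R\frac t{\xi^2-t^2}\,\log(1+|\xi|^q)\,d\xi\right).\]
Then $\log|r|$ is the Poisson integral of $-\frac12\log(1+|\xi|^q)$. This function is locally $C^{2,1}$, because $q\geq2$ is an integer. By Privalov's theorem, $\log r$ is $C^2$ up to the real axis, and (a) follows. The boundary values of $\log|r|$ are negative away from $0$, and they differ from $-\frac q2\log|\xi+i|$ by a bounded function. This gives (b).

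On the imaginary axis,
\[\log r(ip)=-\frac p\pi\int_0^\infty\frac{\log(1+\xi^q)}{\xi^2+p^2}\,d\xi.\]
Integrating by parts and using Euler's integral, we find
\[\int_0^\infty\frac{\log(1+\xi^q)}{\xi^2}\,d\xi=\int_0^\infty\frac{q\,\xi^{n-1}}{1+\xi^q}\,d\xi=\frac\pi{\sin(\pi n/q)}=\pi\mu.\]
Hence $r(0)=1$ and $r'(0)=i\mu$. Moreover, as $p\to\infty$,
\[\log\bigl(p^{q/2}r(ip)\bigr)=-\frac1\pi\int_0^\infty\frac{\log(p^{-q}+\xi^q)}{1+\xi^2}\,d\xi\longrightarrow-\frac q\pi\int_0^\infty\frac{\log\xi}{1+\xi^2}\,d\xi=0.\]
This proves (c).

By (b), $|(-it)^{(n-1)/2}r(t)|\leq C/|t+i|$. So this function belongs to $H^2$ of the upper half-plane, and it is real on the imaginary axis. Part (d) follows from the Paley--Wiener theorem.

Finally, $-\log(1-|r|^2)=\log(1+t^{-q})$ for $t>0$. Another integration by parts gives
\[\kappa\int_0^\infty\log(1+t^{-q})\,t^{n-1}dt=\frac\kappa n\int_0^\infty\frac{q\,t^{n-1}}{1+t^q}\,dt=\frac{\pi\kappa\mu}n=\Lambda_n.\qedhere\]
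\end{proof}

\end{document}
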